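\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\cc}{\mathfrak c}
\newcommand{\BB}{\mathfrak B}
\newcommand{\PP}{\mathbb P}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\non}{\operatorname{non}(\mathcal M)}
\newcommand{\rest}{{\upharpoonright}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mlem}[theorem]{Main Lemma}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conclusion}[theorem]{Conclusion}

\title{The lifting problem for c.c.c.\ ideals on the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E05, 28A51; Secondary 03E15, 03E50}

\begin{document}

\begin{abstract}
For every $n\ge2$ we define a translation invariant Borel c.c.c.\
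$\sigma$-ideal on the Cantor group which has a lifting, with values in the
completed $\sigma$-algebra, if and only if $2^{\aleph_0}\le\aleph_n$.
Another such ideal has no lifting under PFA. Under Martin's Axiom, the
lifting theorem for c.c.c.\ $\sigma$-ideals on the reals is equivalent to CH.
We also lower, in ZFC, the size of Shelah's counterexample.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

For a $\sigma$-ideal $I$ of $\mathcal P(2^\omega)$, let $\BB(I)$ be the
$\sigma$-algebra generated by $I$ and the Borel sets. We say that $I$
\emph{has a lifting} if the quotient map $\BB(I)\to\BB(I)/I$ has a right
inverse which is a Boolean homomorphism. Its values need not be Borel. Our
main result is the following.

\begin{theorem}\label{A}
For every integer $n\ge2$ there is an explicitly defined proper $\sigma$-ideal
$I=I_n$ on the Cantor group $2^\omega$ such that:
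\begin{enumerate}
\item[(a)] $I$ contains the singletons, is generated by $F_{\sigma\delta}$
sets, and is translation invariant;
\item[(b)] $\BB(I)/I$ is $\sigma$-linked, hence c.c.c.;
\item[(c)] $I$ is Borel on Borel: $\{s:B_s\in I\}$ is Borel for every Borel
$B\subseteq2^\omega\times2^\omega$;
\item[(d)] $I$ has a lifting if and only if $2^{\aleph_0}\le\aleph_n$.
\end{enumerate}
If translation invariance is dropped, the quotient can be made
$\sigma$-centered.
\end{theorem}

Answering a question of Fremlin, Shelah \cite{Sh2} found a cardinal $\mu$, a
$\sigma$-ideal $I$ of $\mathcal P(\mu)$ and a $\sigma$-algebra
$\BB\supseteq I$ on $\mu$ such that $\BB/I$ is c.c.c.\ and has no lifting. Let
us say in this case that $\mu$ \emph{carries a counterexample}. His best value
is $\mu=\aleph_2+2^{\aleph_0}$. His quotient is the completion of an algebra
on $2^{\aleph_2}$ generators, whose relations are chosen by transfinite
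recursion. By Theorem \ref{A}, as soon as $2^{\aleph_0}>\aleph_2$ there is a
definable counterexample on the reals, with a countably generated quotient.
It shares properties (a)--(c) with the null and the meager ideals, both of
which have liftings in ZFC.

The negative results on the reals in \cite{Sh1} and \cite{BG} are of a
different kind: they exclude liftings with \emph{Borel} values. Other
invariant Borel c.c.c.\ ideals, and category bases for them, were constructed
by Ros{\l}anowski and Shelah \cite{RS}.

The range $n\ge2$ is best possible. Known results imply that in the
$\aleph_2$-Cohen model every $\sigma$-linked quotient has a lifting (see
Remark \ref{cohen}). On the other hand, the opposite can also happen when the
continuum is $\aleph_2$.

\begin{theorem}\label{B}
\begin{enumerate}
\item If $\mathfrak p=2^{\aleph_0}=\aleph_2$, then some $\sigma$-ideal
satisfying {\rm(a)} and {\rm(b)} has no lifting.
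\item There is an explicitly defined $\sigma$-ideal satisfying {\rm(a)--(c)}
which has no lifting under the Proper Forcing Axiom.
\end{enumerate}
In both cases the quotient map does not even have an order preserving right
inverse.
\end{theorem}

Mokobodzki's theorem says that under CH every c.c.c.\ quotient of size at
most $\aleph_2$ has a lifting (see \cite{Fr2}, \cite{Sh2}). The quotients in
Theorem \ref{B} have size $\aleph_2$, so CH cannot be dropped there, even for
the full ideal. We also get a converse: under Martin's Axiom, CH holds if and
only if every $\sigma$-ideal $I$ on $2^\omega$ with $\BB(I)/I$ c.c.c.\ has a
lifting.

In the last section we return to the value of $\mu$ in ZFC.

\begin{theorem}\label{C}
\begin{enumerate}
\item Every $\mu\ge\aleph_2+\non$ carries a counterexample.
\item A cardinal $\mu\ge2^{\aleph_0}$ carries a counterexample if and only if
$2^\mu\ge\aleph_3$.
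\end{enumerate}
The quotients can be taken of size at most $\aleph_3+2^{\aleph_0}$.
\end{theorem}

\medskip
\noindent{\bf Notation:}\quad We write $\cc=2^{\aleph_0}$; $\mathfrak p$ is
the pseudo-intersection number and $\non$ is the least size of a nonmeager set
of reals. In a partial order, $q\le p$ means that $q$ extends $p$. A set is
\emph{predense} if every condition is compatible with one of its members. A
\emph{selector} is any right inverse of the quotient map.

\section{The proof of Theorem \ref{A}}

We attach an ideal to every suitable hypergraph on the reals, and translate
the lifting problem into a question about its edges.

\begin{definition}\label{adm}
Let $V\subseteq2^\omega$, and let $H$ be a family of finite subsets of $V$,
each with at least two elements, called \emph{edges}. A subset of $V$ is
\emph{independent} if it includes no edge. We call $(V,H)$ \emph{admissible}
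if every finite independent set is included in a clopen $U\subseteq2^\omega$
such that $U\cap V$ is independent.
\end{definition}

For $t\in2^{<\omega}$ let $G_t=(\mathbb Z/2\mathbb Z)^{|t|+1}$. We work in the
following copy of the Cantor group:
\[X=\prod_{t\in2^{<\omega}}G_t.\]
For $x\in X$, $x\rest k$ is the restriction of $x$ to $2^{<k}$. For
$v\in2^\omega$ let $T_v$ be the set of finite initial segments of $v$, and let
\[A_v=\{x\in X:x(t)=0\text{ for infinitely many }t\in T_v\}.\]
Fix an admissible $(V,H)$, and let $Y$ be either $X$ or $\{0\}$. The first
choice will give an invariant ideal, and the second a $\sigma$-centered
quotient.

\begin{definition}\label{def}
\begin{enumerate}
\item A \emph{precondition} is a tuple $p=(k,\sigma,F,Z,E)$, where $k<\omega$,
$\sigma\in\prod_{|t|<k}G_t$ (the \emph{stem}), $F\subseteq V$ and
$Z\subseteq2^\omega$ are disjoint finite sets, and $E\subseteq Y$ with
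$1\le|E|\le k$. We denote its entries by $k_p,\sigma_p$, and so on.
\item A stem or a point $\tau$ \emph{obeys} $p$ if $\sigma_p\subseteq\tau$ and
$\tau(t)\ne y(t)$ whenever $y\in E_p$, $v\in Z_p$,
$t\in T_v\cap\operatorname{dom}\tau$ and $|t|\ge k_p$.
\item $q\le p$ means that $\sigma_q$ obeys $p$, $F_q\supseteq F_p$,
$Z_q\supseteq Z_p$ and $E_q\supseteq E_p$.
\item $[p]$ is the set of $x\in X$ which obey $p$ and are such that, for all
$v\in F_p$ and $y\in E_p$, $x(t)=y(t)$ for infinitely many $t\in T_v$.
\item $\PP$ is the set of preconditions $p$ with $F_p$ independent. Its
members are called \emph{conditions}. Compatibility and predensity always
refer to $\PP$.
\item For $e\in H$, $\PP_e$ is the set of preconditions $p$ such that
$e\subseteq F_p$ and $e$ is the only edge included in $F_p$.
\item $I=I(V,H)$ is the $\sigma$-ideal of $\mathcal P(X)$ generated by the sets
\[N(D)=X\setminus\bigcup_{d\in D}[d],\qquad
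D\subseteq\PP\text{ countable and predense.}\]
\end{enumerate}
\end{definition}

Each $[p]$ is a $G_\delta$ set, and $q\le p$ implies $[q]\subseteq[p]$.

Say that preconditions $p,q$ \emph{cohere} if the stem of one obeys the other.
This does not depend on $F_p,F_q$. Suppose that they cohere and that
$F_p\cup F_q$ is disjoint from $Z_p\cup Z_q$. Then they have a common extension
$p\wedge q$ whose last three entries are the unions of those of $p$ and $q$.
Indeed, let $k=\max(k_p,k_q)$, and prolong the longer stem to $2^{<2k}$,
avoiding the values of all members of $E_p\cup E_q$. This is possible because
$|G_t|>2k$ for $|t|\ge k$. Thus:
\begin{enumerate}
\item[$(*)$] conditions $p,q$ are compatible if and only if they cohere and
$F_p\cup F_q$ is independent and disjoint from $Z_p\cup Z_q$.
\end{enumerate}

We topologize $\PP$ by listing $F,Z,E$ as tuples without repetitions, with the
product topology, and treating $k,\sigma$ as discrete. By $(*)$ and
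admissibility, \emph{compatibility is an open relation}. If $V$ is open, then
$\PP$ is a locally compact Polish space.

\begin{lemma}\label{fusion}
Let $\mathbb S$ be $\PP$ or some $\PP_e$, and let $D_i\subseteq\PP$ for
$i<\omega$. Suppose that, for each $i$, every member of $\mathbb S$ has an
extension in $\mathbb S$ which extends a member of $D_i$. Then
$[p]\not\subseteq\bigcup_iN(D_i)$ for every $p\in\mathbb S$.
\end{lemma}

\begin{proof}
Choose $p=p_0\ge p_1\ge\cdots$ in $\mathbb S$ as follows. Extend $p_i$ to some
$r\in\mathbb S$ below a member of $D_i$. Then lengthen the stem of $r$ so that,
for all $v\in F_r$ and $y\in E_r$, it agrees with $y$ at a new node of $T_v$.
This can be done obeying $r$, since $T_v\cap T_z$ is finite for $z\in Z_r$. Let
$p_{i+1}$ be the result. The union of the stems belongs to every $[p_i]$.
\end{proof}

\begin{proposition}\label{basic}
\begin{enumerate}
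\item $\PP$ is $\sigma$-linked, and it is $\sigma$-centered if $Y=\{0\}$.
\item $[p]\notin I$ for $p\in\PP$. If $p,q$ are incompatible, then
$[p]\cap[q]\in I$. If $e\in H$, then $\bigcap_{v\in e}A_v\in I$.
\item Every member of $\BB(I)$ is equal modulo $I$ to a countable union of
sets $[p]$, $p\in\PP$. Hence $\BB(I)/I$ is $\sigma$-linked, and it is
$\sigma$-centered if $Y=\{0\}$.
\item $I$ contains the singletons, is generated by $F_{\sigma\delta}$ sets,
and is invariant under translations by members of $Y$.
\item If $V$ is open, then $I$ is Borel on Borel.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $p\in\PP$ choose a clopen $U\supseteq F_p$, disjoint from $Z_p$, with
$U\cap V$ independent. There are countably many triples $(k_p,\sigma_p,U)$.
Two conditions with the same triple are compatible by $(*)$. If $Y=\{0\}$, any
finitely many of them have a common extension with the same stem.

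(2) The first assertion follows from Lemma \ref{fusion}. For the second, note
that the conditions $r$ satisfying
\[k_r\ge k_p,k_q,\qquad E_r\supseteq E_p\cup E_q,\qquad
F_r\cup Z_r\supseteq F_p\cup Z_p\cup F_q\cup Z_q\]
are dense in the order: lengthen the stem, enlarge $E$, and put the missing
reals into $Z$. Let $D$ be a maximal antichain of such conditions; it is
countable by (1). If $r\in D$ and $x\in[r]\cap[p]$, then comparing $x$ with a
member of $E_p$ shows that $F_p\cap Z_r=Z_p\cap F_r=\emptyset$. Also $\sigma_r$
obeys $p$, because $x$ does. Hence $r\le p$. The same applies to $q$, so
$[p]\cap[q]\subseteq N(D)$.

For the third assertion, take a maximal antichain $D$ of conditions $r$ with
$0\in E_r$ and $e\subseteq F_r\cup Z_r$. For $r\in D$ some $v\in e$ is in
$Z_r$, and then $[r]\cap A_v=\emptyset$. So
$\bigcap_{v\in e}A_v\subseteq N(D)$.

(3) The sets having such a representation include the members of $I$ and the
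cylinders $[(k,\sigma,\emptyset,\emptyset,\{0\})]$. They are closed under
countable unions. Given a countable $D\subseteq\PP$, let $D'$ be a maximal
antichain among the conditions incompatible with all members of $D$. Then
$D\cup D'$ is predense. By (2), $\bigcup_{d\in D'}[d]$ is the complement of
$\bigcup_{d\in D}[d]$ modulo $I$. This proves the first assertion, and the
second follows from (1) and (2).

(4) For $x\in X$, the conditions $r$ with $\sigma_r\not\subseteq x$ are dense
in the order, so $\{x\}\in I$. Each $N(D)$ is $F_{\sigma\delta}$. For $y\in Y$,
the map
\[p\longmapsto p+y=(k_p,\ \sigma_p+y\rest k_p,\ F_p,\ Z_p,\ E_p+y)\]
is an automorphism of $\PP$, and $[p+y]=[p]+y$.

(5) Consider the Borel sets $B\subseteq2^\omega\times X$ for which there are
Borel functions $d_i$ ($i<\omega$), from Borel subsets of $2^\omega$ to $\PP$,
such that for all $s$
\[B_s=\bigcup\{[d_i(s)]:s\in\operatorname{dom}d_i\}\pmod I.\]
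For such a set, $B_s\in I$ if and only if $s$ is in none of the domains. So it
suffices to show that every Borel set is of this kind. Products of open sets
with cylinders are, and countable unions cause no difficulty.

For the complement of $B$, let $R$ be the set of pairs $(s,q)$ such that $q$ is
incompatible with every defined $d_i(s)$. This is a Borel set with closed
sections. The Arsenin--Kunugui theorem \cite[18.18]{Ke} says that a Borel set
with $\sigma$-compact sections has a Borel projection and a Borel uniformizing
function. Apply it to $R\cap(2^\omega\times O)$ for each $O$ in a countable base
of $\PP$. We get Borel partial functions $d'_j$ whose values at $s$ form a
topologically dense subset of $R_s$. Since compatibility is open, every member
of $R_s$ is compatible with some $d'_j(s)$. Therefore the $d_i(s)$ and
$d'_j(s)$ together are predense. As in (3), the functions $d'_j$ represent the
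complement of $B$.
\end{proof}

\begin{definition}
An edge $e$ \emph{escapes} a set $D\subseteq\PP$ if every member of $\PP_e$
has an extension in $\PP_e$ which extends a member of $D$. An
\emph{assignment} is a family $\langle D_{v,i}:v\in V,\ i<\omega\rangle$ of
countable predense sets. An edge $e$ \emph{escapes the assignment} if it
escapes $D_{v,i}$ for all $v\in e$ and $i<\omega$.
\end{definition}

\begin{mlem}\label{main}
\begin{enumerate}
\item $I$ has a lifting if and only if
\begin{enumerate}
\item[$(\oplus)$] there are $N_v\in I$, for $v\in V$, such that
$\bigcap_{v\in e}(A_v\setminus N_v)=\emptyset$ for every $e\in H$.
\end{enumerate}
\item If all edges are pairs, then $(\oplus)$ follows from the existence of an
order preserving selector.
\item If every assignment is escaped by some edge, then $(\oplus)$ fails.
\end{enumerate}
\end{mlem}

\begin{proof}
(1) If $\theta$ is a lifting, put $N_v=A_v\setminus\theta(A_v/I)$ and use
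Proposition \ref{basic}(2).

Conversely, assume $(\oplus)$. Let $\PP^0=\{p\in\PP:0\in E_p\}$, which is dense
in the order. For $p\in\PP^0$ put
\[[p]'=[p]\setminus\bigcup_{v\in F_p}N_v.\]
Suppose that $x\in[p_1]'\cap\dots\cap[p_m]'$, and let $F,Z,E$ be the unions of
the corresponding entries of $p_1,\dots,p_m$. We have $x\in A_v\setminus N_v$
for $v\in F$, and $x\notin A_v$ for $v\in Z$. So $F$ is independent and
disjoint from $Z$. For large $k$, the condition $(k,x\rest k,F,Z,E)$ extends
all the $p_j$.

Hence for each $x\in X$ there is an ultrafilter $\mathcal U_x$ on $\BB(I)/I$
containing $[p]/I$ whenever $p\in\PP^0$ and $x\in[p]'$. The formula
$\theta(b)=\{x:b\in\mathcal U_x\}$ defines a Boolean homomorphism into
$\mathcal P(X)$. By Proposition \ref{basic}(3) and the c.c.c., for each $b$
there are countable $D,D'\subseteq\PP^0$ such that $\bigcup_{d\in D}[d]'$ and
$\bigcup_{d\in D'}[d]'$ represent $b$ and its complement. Then
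\[\bigcup_{d\in D}[d]'\ \subseteq\ \theta(b)\ \subseteq\
X\setminus\bigcup_{d\in D'}[d]'.\]
As $I$ is closed under subsets, $\theta(b)$ belongs to $\BB(I)$ and represents
$b$.

(2) Let $\theta$ be an order preserving selector, and put
\[N_v=\big(A_v\setminus\theta(A_v/I)\big)\cup
\big(A_v\cap\theta((X\setminus A_v)/I)\big).\]
For an edge $\{v,w\}$ we have
$\theta(A_v/I)\subseteq\theta((X\setminus A_w)/I)$, which gives $(\oplus)$.

(3) Given $N_v\in I$, choose an assignment with
$N_v\subseteq\bigcup_iN(D_{v,i})$, and let $e$ escape it. Take $p\in\PP_e$ with
$F_p=e$ and $E_p=\{0\}$. By Lemma \ref{fusion}, some $x\in[p]$ lies outside
$N(D_{v,i})$ for all $v\in e$ and $i<\omega$. This $x$ belongs to
$\bigcap_{v\in e}(A_v\setminus N_v)$.
\end{proof}

For $D\subseteq\PP$ let $\supp D=V\cap\bigcup_{d\in D}(F_d\cup Z_d)$. For a
precondition $p$ and $R\subseteq F_p$, let $p-R$ be obtained by removing $R$
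from $F_p$. The next lemma is our tool for showing that an edge escapes.

\begin{lemma}\label{glue}
Let $p\in\PP_e$ and $D\subseteq\PP$. Suppose that
$R\subseteq F_p\setminus\supp D$ meets $e$. Then $p-R\in\PP$. If $d\in D$ is
compatible with $p-R$, and no edge included in $F_p\cup F_d$ meets both $R$ and
$F_d\setminus F_p$, then $p\wedge d\in\PP_e$.
\end{lemma}

\begin{proof}
The first assertion holds because $e$ is the only edge included in $F_p$. By
$(*)$ and $R\cap Z_d=\emptyset$, the precondition $p\wedge d$ exists. An edge
included in $F_p\cup F_d$ must meet $R$, again by $(*)$. So it is included in
$F_p$, and it equals $e$.
\end{proof}

\begin{remark}
The plan of generating the ideal by countable Boolean relations, and of
refuting a lifting by one point which satisfies several countable sets of
requirements, comes from the Main Lemma of \cite{Sh2}. The order $\PP$ combines
Solovay's almost disjoint coding (see \cite{MS}) with Miller's eventually
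different forcing \cite{Mi}. The direction of the coding matters: stems are
restricted only on behalf of $Z$, and this is why vertices can be removed from
$F$ and put back in Lemma \ref{glue}. The threshold $\aleph_3$ is familiar from
Geschke's theorem \cite{Ge} that complete Boolean algebras of size greater than
$\aleph_2$ are not tightly $\sigma$-filtered. That theorem does not exclude
liftings for the full ideal, as measure algebras show.
\end{remark}

We shall use Kuratowski's free set theorem (\cite{Ku}; see
\cite[\S\S45--46]{EHMR}): for $n\ge1$, a set $S$ has size at least
$\aleph_{n+1}$ if and only if for every
$\varphi:[S]^n\to[S]^{\le\aleph_0}$ there is $\Delta\in[S]^{n+1}$ such that
$r\notin\varphi(\Delta\setminus\{r\})$ for all $r\in\Delta$.

Fix $n\ge2$. Identify $n$-element sets of reals with lexicographically
increasing $n$-tuples, and $(2^\omega)^n$ with $2^\omega$. Then
$V_n=[2^\omega]^n$ is an open subset of $2^\omega$. Let
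\[H_n=\{[\Delta]^n:\Delta\in[2^\omega]^{n+1}\}.\]
For $n=2$ the independent sets are the triangle-free graphs on the reals.

\begin{theorem}\label{simplex}
The pair $(V_n,H_n)$ is admissible. The ideal $I_n=I(V_n,H_n)$ has a lifting if
and only if $\cc\le\aleph_n$.
\end{theorem}

\begin{proof}
Let $F$ be finite and independent. Choose $m$ so that the reals in $\bigcup F$
have distinct restrictions to $m$. Let $U$ consist of the tuples which agree up
to $m$, coordinate by coordinate, with a member of $F$. Suppose that
$[\Delta]^n\subseteq U$, where $|\Delta|=n+1$. Send each $r\in\Delta$ to the
real in $\bigcup F$ which agrees with it up to $m$. This map is one-to-one on
every $n$-element subset of $\Delta$, and hence on $\Delta$, since $n\ge2$. It
carries $[\Delta]^n$ to an edge included in $F$, a contradiction. So the pair
is admissible.

Assume $\cc\le\aleph_n$. Take $\varphi:V_n\to[2^\omega]^{\le\aleph_0}$ such
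that every $\Delta\in[2^\omega]^{n+1}$ has an element $r$ with
$r\in\varphi(\Delta\setminus\{r\})$. The sets
\[N_v=\bigcup_{r\in\varphi(v)\setminus v}\ \bigcap_{w\in[v\cup\{r\}]^n}A_w\]
belong to $I_n$ and satisfy $(\oplus)$. So there is a lifting.

Now assume $\cc\ge\aleph_{n+1}$, and let $\langle D_{v,i}\rangle$ be an
assignment. For $v\in V_n$ choose a countable $W_v\subseteq2^\omega$ such that
$\supp D_{v,i}\subseteq[W_v]^n$ for all $i$. Take
$\Delta\in[2^\omega]^{n+1}$ with $r\notin W_{\Delta\setminus\{r\}}$ for all
$r\in\Delta$. By Main Lemma \ref{main}, the following claim finishes the proof.

\begin{claim}
The edge $e=[\Delta]^n$ escapes the assignment.
\end{claim}

\noindent{\em Proof of the claim:}\quad Fix $v\in e$, $i<\omega$ and
$p\in\PP_e$. Let $S=\bigcup F_p$. Enlarging $Z_p$, we may assume that
$[S]^n\subseteq F_p\cup Z_p$. Put $R=F_p\setminus[W_v]^n$. This set is disjoint
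from $\supp D_{v,i}$, and it meets $e$ because $\Delta\not\subseteq W_v$.
Choose $d\in D_{v,i}$ compatible with $p-R$.

Suppose that an edge $[\Gamma]^n\subseteq F_p\cup F_d$ meets both $R$ and
$F_d\setminus F_p$. Since it meets $R$, there is $a\in\Gamma\setminus W_v$.
Since it meets $F_d\setminus F_p$, and $F_d\cap Z_p=\emptyset$, there is
$b\in\Gamma\setminus S$. Some member of $[\Gamma]^n$ contains both $a$ and $b$.
It belongs neither to $F_d\subseteq[W_v]^n$ nor to $F_p\subseteq[S]^n$, a
contradiction. So $p\wedge d\in\PP_e$ by Lemma \ref{glue}.
\end{proof}

\begin{conclusion}
Theorem \ref{A} follows from Proposition \ref{basic} and Theorem
\ref{simplex}.
\end{conclusion}

\begin{remark}
When $I(V,H)$ has no lifting, no topology on $X$ has $I$ as its meager ideal
and $\BB(I)$ as its algebra of sets with the Baire property. Indeed, given such
a topology, let $O(A)$ be the union of the open sets in which $A$ is comeager.
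The map $O$ preserves finite intersections and depends only on $A/I$. By the
Banach category theorem, $O(A)=A$ modulo $I$ for $A\in\BB(I)$. So the sets
$N_v=(A_v\setminus O(A_v))\cup O(\emptyset)$ satisfy $(\oplus)$.
\end{remark}

\begin{remark}\label{cohen}
After adding $\aleph_2$ Cohen reals to a model of CH, every $\sigma$-linked
quotient $B$ of a $\sigma$-algebra by a $\sigma$-ideal has a lifting. To see
this, write $B\setminus\{0\}=\bigcup_mL_m$ with each $L_m$ linked and upward
closed. Then $b\mapsto\{m:b\in L_m\}$ is an order embedding of $B$ into
$\mathcal P(\omega)$. Since $B$ is complete, it is an order retract of
$\mathcal P(\omega)$. In this model $\mathcal P(\omega)$ has the weak
Freese--Nation property, and that property passes to retracts \cite{FKS}. An
algebra of size at most $\aleph_2$ with this property is tightly
$\sigma$-filtered, and tightly $\sigma$-filtered quotients have liftings
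(\cite{Ko}, \cite{Ge}; see also \cite[\S4]{AR}).
\end{remark}

\section{Getting examples when $2^{\aleph_0}=\aleph_2$}

Here we prove Theorem \ref{B}. Free triples are no longer available, and we use
bipartite graphs instead. Let $V=P\cup L$, where $P$ (the \emph{points}) and
$L$ (the \emph{curves}) lie in complementary clopen halves of $2^\omega$. Each
$\ell\in L$ will have a set $C_\ell\subseteq P$, and the edges will be the
pairs $\{a,\ell\}$ with $a\in C_\ell$. If this relation is relatively closed in
$P\times L$, then $(V,H)$ is admissible. Algebras presented by such incidence
relations were used in \cite{FGSS} to refute the weak Freese--Nation property.

The first lemma deals with the sets assigned to a curve, and the second with
those assigned to a point. A \emph{string} is an $\omega$-sequence of pairwise
disjoint finite, possibly empty, subsets of $P$.

\begin{lemma}\label{curve}
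Assume that $C_\ell\cap C_{\ell'}$ is countable for $\ell\ne\ell'$. Let
$\ell\in L$ and let $D$ be countable and predense. Then $\{a,\ell\}$ escapes
$D$ for all but countably many $a\in C_\ell$.
\end{lemma}

\begin{proof}
Take $a\in C_\ell\setminus\supp D$ lying on no $C_{\ell'}$ with
$\ell'\in(L\cap\supp D)\setminus\{\ell\}$. Given $p\in\PP_{\{a,\ell\}}$, apply
Lemma \ref{glue} to $R=\{a\}$ and any $d\in D$ compatible with $p-R$.
\end{proof}

\begin{lemma}\label{point}
Let $D$ be predense, let $K\subseteq\PP$ be compact, and let $B\subseteq P$ be
disjoint from $F_q$ for all $q\in K$. Then there is a string
$\langle b_j:j<\omega\rangle$ such that, for every $j$ and $q\in K$, some
$d\in D$ is compatible with $q$ and satisfies $F_d\cap B\subseteq b_j$.
\end{lemma}

\begin{proof}
Suppose that $b_0,\dots,b_{j-1}\subseteq B$ are chosen, and let $b$ be their
union. For $q\in K$, adding $b$ to $Z_q$ gives a condition. So $q$ is
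compatible with some $d\in D$ such that $F_d\cap b=\emptyset$. Compatibility is
open, so finitely many such $d$ serve for all of $K$. Let $b_j$ be the union of
their sets $F_d\cap B$.
\end{proof}

\begin{theorem}\label{pcase}
If $\mathfrak p=\cc=\aleph_2$, then there is an admissible bipartite graph in
which every assignment is escaped by some edge.
\end{theorem}

\begin{proof}
We use two consequences of $\mathfrak p>\aleph_1$ (see \cite{Fr1}). First,
$\mathrm{MA}_{\aleph_1}$ holds for $\sigma$-centered orders. Second, every
subset of a set of $\aleph_1$ reals is a relative $F_\sigma$ set.

Let $P$ have size $\aleph_1$. Fix uncountable sets $S_\beta\subseteq P$, for
$\beta<\omega_2$, with pairwise countable intersections. List all strings as
$\langle\bar b^\alpha:\alpha<\omega_2\rangle$. Say that a set \emph{skips} a
string if it is disjoint from infinitely many of its terms.

We choose $C_\beta\subseteq S_\beta$ by induction on $\beta$. Let
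$\mathcal S_\beta$ be the least family containing $\bar b^\alpha$ for
$\alpha<\beta$ and closed under the following operation: if $\gamma<\beta$ and
$C_\gamma$ skips $\bar b$, pass to the subsequence of the terms disjoint from
$C_\gamma$. Then $|\mathcal S_\beta|\le\aleph_1$. The order of finite partial
functions from $S_\beta$ to $2$ is $\sigma$-centered, so there is an
uncountable subset of $S_\beta$ which skips all members of $\mathcal S_\beta$.
Let $C_\beta$ be an uncountable subset of it which is relatively closed in $P$.
Thinning a string successively, in increasing order of the indices, we get:
\begin{enumerate}
\item[$(\otimes)$] every finite union of sets $C_\gamma$ with $\gamma>\alpha$
skips $\bar b^\alpha$.
\end{enumerate}

Let $\ell_\beta$ be the tree $\bigcup_{a\in C_\beta}T_a$, where
$\mathcal P(2^{<\omega})$ is identified with the second half of $2^\omega$. Put
$L=\{\ell_\beta:\beta<\omega_2\}$ and $C_{\ell_\beta}=C_\beta$. For $a\in P$ we
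have $a\in C_\ell$ if and only if $T_a\subseteq\ell$. This is a closed
relation, so the graph is admissible.

Let $\langle D_{v,i}\rangle$ be an assignment. For each finite independent $F$,
cover $\{q\in\PP:F_q=F\}$ by countably many of its compact subsets. Apply Lemma
\ref{point} to each of these, to $B=P\setminus F$, and to each $D_{a,i}$ with
$a\in P$. This attaches at most $\aleph_1$ strings to $F$. Write
$V^\beta=P\cup\{\ell_\gamma:\gamma<\beta\}$. By closing off, we find
$\beta<\omega_2$ such that:
\begin{enumerate}
\item[(i)] $\supp D_{a,i}\subseteq V^\beta$ for all $a\in P$ and $i<\omega$;
\item[(ii)] every string attached to some $F\subseteq V^\beta$ is
$\bar b^\alpha$ for some $\alpha<\beta$.
\end{enumerate}
By Lemma \ref{curve} there is $a\in C_\beta$ such that $e=\{a,\ell_\beta\}$
escapes every $D_{\ell_\beta,i}$.

To see that $e$ escapes $D_{a,i}$, let $p\in\PP_e$ and put
$R=F_p\setminus V^\beta$. This is a set of curves which contains $\ell_\beta$
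and misses $\supp D_{a,i}$. Consider the string obtained from $D_{a,i}$ and
from one of our compact sets containing $p-R$. By (ii) and $(\otimes)$, it has
a term $b_j$ disjoint from $\bigcup_{\ell\in R}C_\ell$. There is
$d\in D_{a,i}$, compatible with $p-R$, such that
$(F_d\setminus F_p)\cap P\subseteq b_j$. No edge joins $R$ to
$F_d\setminus F_p$, so Lemma \ref{glue} applies.
\end{proof}

For a definable example we use analytic curves. Let $\mathbb Z_2$ be the ring
of $2$-adic integers, and put
\[P=\mathbb Z_2\times\mathbb Z_2,\qquad
L=\Big\{\sum_{m<\omega}2^mc_mt^m:c_m\in\mathbb Z_2\Big\}.\]
We give $L$ the product topology in the $c_m$. Both spaces are Cantor sets, and
we identify them with the two halves of $2^\omega$. Let $C_f$ be the graph of
$f\in L$ as a function on $\mathbb Z_2$. Evaluation is continuous, so we get an
admissible graph with $V=2^\omega$. Strassmann's theorem \cite[Ch.~4]{Ca} says
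that a nonzero $2$-adic power series whose coefficients tend to $0$ has
finitely many zeros in $\mathbb Z_2$. Hence distinct curves have finite
intersections.

\begin{lemma}[PFA]\label{pfa}
Suppose that to each $a\in P$ we attach a countable set $L_a\subseteq L$ and
countably many strings. Then there is $f\in L$ such that, for uncountably many
$a\in C_f$, we have $f\notin L_a$ and $C_f$ is disjoint from some term of each
string attached to $a$.
\end{lemma}

The proof uses Todor\v cevi\'c's method of models as side conditions \cite{To}.
Entire functions with uncountably many prescribed values were forced in
\cite{Bu} and \cite{SW}.

\begin{proof}
For a clopen $O\subseteq L$ and a finite tuple $\bar a$ of distinct points, let
$O(\bar a)$ be the compact set of those $f\in O$ whose graph contains all
entries of $\bar a$. We need two facts.
\begin{enumerate}
\item[$(*)_1$] For fixed $O$ and $m$, the tuples $\bar a\in P^m$ of distinct
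points with $O(\bar a)\ne\emptyset$ form an open set.
\end{enumerate}
Indeed, let $f\in O(\bar a)$; the entries of $\bar a$ then have distinct first
coordinates. For $\bar a'$ near $\bar a$, let $h$ be the Lagrange polynomial of
degree less than $m$ such that $f+h$ passes through $\bar a'$. Its coefficients
tend to $0$ as $\bar a'\to\bar a$, so eventually $f+h\in O$.
\begin{enumerate}
\item[$(*)_2$] Suppose that $O(\bar a)\ne\emptyset$, $g\in L$, and
$b\subseteq P$ is a finite set containing no entry of $\bar a$. Then there is a
clopen $O'\subseteq O\setminus\{g\}$ such that $O'(\bar a)\ne\emptyset$ and
$C_f\cap b=\emptyset$ for all $f\in O'$.
\end{enumerate}
Indeed, take $f\in O(\bar a)$, and let $h(t)$ be the product of the factors
$t-u$ over the first coordinates $u$ of the entries of $\bar a$. For small $c$
we have $f+ch\in O(\bar a)$. Only finitely many $c$ make $f+ch$ equal to $g$ or
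pass through a point of $b$. Choose another small $c$, and let $O'$ be a small
neighborhood of $f+ch$.

Let $\mathbb R$ consist of the triples
$(O,\mathcal N,\langle a_N:N\in\mathcal N\rangle)$ such that:
\begin{enumerate}
\item[$(\alpha)$] $\mathcal N$ is a finite $\in$-chain of countable elementary
submodels of $H(\omega_2)$;
\item[$(\beta)$] $a_N\in P$ is Cohen over $N$, and $a_N\in N'$ whenever
$N\in N'$ are in $\mathcal N$;
\item[$(\gamma)$] $O\subseteq L$ is clopen and
$O(\langle a_N:N\in\mathcal N\rangle)\ne\emptyset$.
\end{enumerate}
A triple is extended by shrinking $O$ and extending the other two entries. If
$r\in\mathbb R\cap N$, where $N\prec H(\omega_2)$ is countable, then $r$ has an
extension with $N$ as its top model. For this, apply $(*)_1$ to the points of
$r$ and one more point on a curve through them. It gives a nonempty open set of
choices for $a_N$ satisfying $(\gamma)$, and we take one which is Cohen over
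$N$.

\begin{claim}
$\mathbb R$ is proper.
\end{claim}

\noindent{\em Proof of the claim:}\quad Let $M\prec H(\chi)$ be countable, with
$\chi$ large and $\mathbb R\in M$. Put $N=M\cap H(\omega_2)$. By the preceding
paragraph, it suffices to prove the following: if $\mathcal D\in M$ is a subset
of $\mathbb R$ and $r\in\mathcal D$ has $N$ among its models, then $r$ has a
common extension with a member of $\mathcal D\cap M$.

Write $r=(O,\mathcal N_0\cup\mathcal N_1,\bar a_0\bar a_1)$, where
$\mathcal N_0$ consists of the models below $N$, and let $m=|\mathcal N_1|$.
Then $O,\mathcal N_0,\bar a_0\in M$. By $(\beta)$ and the Kuratowski--Ulam
theorem, $\bar a_1\in P^m$ is Cohen over $N$. Let $S$ be the set of
$\bar a\in P^m$ such that
\[(O,\mathcal N_0\cup\mathcal N',\bar a_0\bar a)\in\mathcal D\]
for some $\mathcal N'$ lying above $\mathcal N_0$. We have $S\in M$ and
$\bar a_1\in S$. The boundary of the closure of $S$ is nowhere dense and is
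coded in $N$. So $S$ is dense in an open neighborhood $W$ of $\bar a_1$.

Take $f\in O(\bar a_0\bar a_1)$. Moving the entries of $\bar a_1$ slightly
along $C_f$, we get a tuple in $W$ consisting of new, distinct points of $C_f$.
By $(*)_1$ it has a basic neighborhood $W'\subseteq W$ such that
$O(\bar a_0\bar a\,\bar a_1)\ne\emptyset$ for all $\bar a\in W'$. By
elementarity, choose $\bar a\in S\cap W'$ and a witness $\mathcal N'$ in $M$.
Both belong to $N$. Therefore
\[(O,\ \mathcal N_0\cup\mathcal N'\cup\mathcal N_1,\
\bar a_0\bar a\,\bar a_1)\]
is the required common extension. This proves the claim.
\medskip

Call $N\cap\omega_1$ the \emph{height} of $N$. We may assume that each $L_a$,
and each family of attached strings, is nonempty and listed in order type
$\omega$, possibly with repetitions. For $\alpha<\omega_1$, the triples having
a model of height at least $\alpha$ are dense in $\mathbb R$. For
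$\alpha<\omega_1$ and $j<\omega$, consider the triples for which one of the
following holds:
\begin{itemize}
\item no extension has a model of height $\alpha$;
\item the triple has a model $N$ of height $\alpha$, the set $O$ omits the
$j$th member of $L_{a_N}$, and some term of the $j$th string attached to $a_N$
is disjoint from $C_f$ for all $f\in O$.
\end{itemize}
These are dense by $(*)_2$, since only finitely many terms of a string meet a
given finite set.

By PFA there is a filter meeting all these $\aleph_1$ dense sets. Its members
contain uncountably many points $a_N$ in all. The compact sets $O(\bar a)$
belonging to its members have the finite intersection property. Any $f$ in
their intersection is as required.
\end{proof}

\begin{theorem}[PFA]\label{pfacase}
In the graph of $2$-adic points and curves, every assignment is escaped by some
edge.
\end{theorem}

\begin{proof}
Let $\langle D_{v,i}\rangle$ be an assignment. For $a\in P$ let
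$L_a=L\cap\bigcup_i\supp D_{a,i}$. For each clopen $U\subseteq P$, the set
\[\{q\in\PP:F_q\cap P\subseteq U\cup\{a\}\}\]
is closed in $\PP$, so it is a countable union of compact sets. Apply Lemma
\ref{point} to each of these, to $B=P\setminus(U\cup\{a\})$, and to each
$D_{a,i}$. Attach the resulting countably many strings to $a$.

Let $f$ be given by Lemma \ref{pfa}. By Lemma \ref{curve}, among the
uncountably many points provided there we can choose $a$ so that $e=\{a,f\}$
escapes every $D_{f,i}$.

Let $i<\omega$ and $p\in\PP_e$, and put $R=\{f\}$. This set misses
$\supp D_{a,i}$, since $f\notin L_a$. As $e$ is the only edge included in
$F_p$, the points of $F_p$ other than $a$ lie off the closed set $C_f$. So they
lie in a clopen $U$ disjoint from $C_f$. Consider the string obtained from $U$,
$D_{a,i}$ and one of our compact sets containing $p-R$. It has a term $b_j$
disjoint from $C_f$. There is $d\in D_{a,i}$, compatible with $p-R$, such that
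\[F_d\cap P\subseteq U\cup\{a\}\cup b_j.\]
No edge joins $f$ to $F_d\setminus F_p$, so Lemma \ref{glue} applies.
\end{proof}

\begin{conclusion}
Theorem \ref{B} follows from Proposition \ref{basic}, Main Lemma \ref{main} and
Theorems \ref{pcase} and \ref{pfacase}. If Martin's Axiom holds and CH fails,
then either $\cc\ge\aleph_3$ or $\mathfrak p=\cc=\aleph_2$, so Theorem \ref{A}
or Theorem \ref{B}(1) gives a c.c.c.\ ideal on $2^\omega$ with no lifting.
Under CH there is none, since $|\BB(I)/I|\le\cc$ and Mokobodzki's theorem
applies.
\end{conclusion}

\begin{remark}
We do not know whether PFA can be weakened to $\mathrm{MA}+\cc=\aleph_2$ in
Theorem \ref{B}(2). Nor do we know whether the failure of the weak
Freese--Nation property for $\mathcal P(\omega)$ is enough to produce a
$\sigma$-linked quotient with no lifting.
\end{remark}

\section{Getting the example for $\mu=\aleph_2+\non$}

To prove Theorem \ref{C} we use triangle-free graphs again, now on $\omega_3$
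and without coding them into reals. For a countable set $W$, let $K(W)$ be the
compact space of triangle-free graphs on $W$. For $\Delta\in[W]^3$, let
$K_\Delta(W)$ be the compact space of graphs on $W$ having $\Delta$ as their
only triangle. We write $x\rest W$ for the graph induced by $x$ on $W$, and
$N\rest W=\{x\rest W:x\in N\}$.

\begin{lemma}\label{open}
Let $W\subseteq W'$ be countable and let $\Delta\in[W']^3$. The following
restriction maps are continuous and open, and the first two are onto:
\begin{enumerate}
\item $K(W')\to K(W)$;
\item $K_\Delta(W')\to K_\Delta(W)$, if $\Delta\subseteq W$;
\item $K_\Delta(W')\to K(W)$, if $\Delta\not\subseteq W$.
\end{enumerate}
In particular, under these maps preimages of meager sets are meager.
\end{lemma}

\begin{proof}
A nonempty basic open set of the domain prescribes a graph $g$ on a finite set
$S\supseteq\Delta$. Let $y$ be a graph in the target space which agrees with
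$g$ on $S\cap W$. Consider the graph $g\cup y$ on $W'$, with no other edges.
Each of its triangles lies within $S$ or within $W$. So it belongs to the given
basic set, and it restricts to $y$. This proves openness. In (1) and (2), a
preimage of any $y$ is obtained by adding isolated vertices.
\end{proof}

Call a set $\Omega$ of graphs on $\omega_3$ \emph{rich} if the following holds
for every countably infinite $W\subseteq\omega_3$: whenever $K$ is $K(W)$ or
some $K_\Delta(W)$, the set $(\Omega\rest W)\cap K$ is nonmeager in every
nonempty open subset of $K$.

\begin{proposition}\label{rich}
If there is a rich set of size at most $\mu$, then $\mu$ carries a
counterexample whose quotient has size at most $\aleph_3+\cc$.
\end{proposition}

\begin{proof}
We may add negligible points, so it suffices to work on a rich set $\Omega$.
Let $I$ consist of the sets $N\subseteq\Omega$ such that
$(N\rest W)\cap K(W)$ is meager in $K(W)$ for some countable $W$. By Lemma
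\ref{open}(1), any larger countable $W$ is also a witness. Thus $I$ is a
$\sigma$-ideal. Let $\BB$ be the $\sigma$-algebra generated by $I$ and the sets
\[\Omega_v=\{x\in\Omega:v\text{ is an edge of }x\},\qquad v\in[\omega_3]^2.\]
Then $|\BB/I|\le\aleph_3^{\aleph_0}=\aleph_3+\cc$.

For a finite triangle-free graph $g$, the set of $x\in\Omega$ which induce $g$
is not in $I$, by richness. Each member of $\BB$ is, modulo $I$, determined by
a Borel condition on $x\rest W$ for some countable $W$. By the Baire property
in $K(W)$, each member of $\BB\setminus I$ includes, modulo $I$, the set
determined by some $g$. Among uncountably many finite triangle-free graphs, two
agree on their common vertices, by the $\Delta$-system lemma. Their union is
triangle-free. So $\BB/I$ is c.c.c.

Suppose that $\theta$ is a lifting. Put
$N_v=\Omega_v\setminus\theta(\Omega_v/I)$, and let $W_v$ witness that
$N_v\in I$. By Kuratowski's theorem there is $\Delta\in[\omega_3]^3$ such that
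$\Delta\not\subseteq W_v$ for all $v\in[\Delta]^2$. Let $W$ be a countably
infinite set including $\Delta$ and these three sets $W_v$. By Lemma
\ref{open}(3), the set
\[\{y\in K_\Delta(W):y\rest W_v\in N_v\rest W_v\text{ for some }
v\in[\Delta]^2\}\]
is meager in $K_\Delta(W)$. So some $x\in\Omega$ has
$x\rest W\in K_\Delta(W)$ outside this set. Then
$x\in\theta(\Omega_v/I)$ for all $v\in[\Delta]^2$. This is impossible, because
$\bigcap_{v\in[\Delta]^2}\Omega_v\in I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(1) Fix functions $g_\alpha:\omega_2\to\omega_2$, for $\alpha<\omega_3$, any
two of which agree only on a bounded set. Every countable subset of $\omega_3$
is mapped one-to-one by $\alpha\mapsto g_\alpha(\xi)$ for some $\xi<\omega_2$.
Also, $[\omega_2]^{\aleph_0}$ has a cofinal subfamily of size $\aleph_2$. So
there is a family $\Phi$ of $\aleph_2$ maps $\omega_3\to\omega$ such that every
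countable subset of $\omega_3$ is mapped one-to-one by some member of $\Phi$.

In each of the countably many Cantor sets $K(\omega)$ and $K_\Delta(\omega)$,
choose an everywhere nonmeager set of size $\non$. Let $\Omega$ consist of the
pullbacks of the chosen graphs under the maps in $\Phi$. Then
$|\Omega|\le\aleph_2+\non$. If $\varphi\in\Phi$ is one-to-one on $W$, then by
Lemma \ref{open} pullback to $W$ gives continuous open surjections
$K(\omega)\to K(W)$ and $K_{\varphi[\Delta]}(\omega)\to K_\Delta(W)$. Such maps
send everywhere nonmeager sets to everywhere nonmeager sets. Hence $\Omega$ is
rich, and Proposition \ref{rich} applies.

(2) Let $\mu\ge\cc$. If $\mu\ge\aleph_2$, then $2^\mu\ge\aleph_3$ and (1)
applies. It remains to consider $\mu=\cc=\aleph_1$. Suppose that
$2^\mu\ge\aleph_3$. Since $\mu^{\aleph_0}=\mu$, the Engelking--Kar{\l}owicz
theorem \cite{EK} gives $\mu$ functions from $[\omega_3]^2$ to $2$ such that
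every countable partial function is extended by one of them. They form a rich
set. If instead $2^\mu=\aleph_2$, then every quotient of a $\sigma$-algebra on
$\mu$ has size at most $\aleph_2$, and Mokobodzki's theorem shows that $\mu$
carries no counterexample.
\end{proof}

\begin{thebibliography}{EHMR}

\bibitem[AR]{AR} A. Avil\'es and M. Rossetto, \emph{Tight $\sigma$-filtrations
and the ball fixed point property of $C(\omega^*)$}, arXiv:2610.16672.

\bibitem[BG]{BG} M. Balcerzak and S. G{\l}\c ab, \emph{A lower density operator
for the Borel algebra}, arXiv:1903.02397.

\bibitem[Bu]{Bu} M. R. Burke, \emph{Entire functions mapping uncountable dense
sets of reals onto each other monotonically}, Trans. Amer. Math. Soc. 361
(2009), 2871--2911.

\bibitem[Ca]{Ca} J. W. S. Cassels, \emph{Local Fields}, Cambridge University
Press, 1986.

\bibitem[EK]{EK} R. Engelking and M. Kar{\l}owicz, \emph{Some theorems of set
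theory and their topological consequences}, Fund. Math. 57 (1965), 275--285.

\bibitem[EHMR]{EHMR} P. Erd\H os, A. Hajnal, A. M\'at\'e and R. Rado,
\emph{Combinatorial Set Theory: Partition Relations for Cardinals},
North-Holland, 1984.

\bibitem[Fr1]{Fr1} D. H. Fremlin, \emph{Consequences of Martin's Axiom},
Cambridge University Press, 1984.

\bibitem[Fr2]{Fr2} D. H. Fremlin, \emph{Measure algebras}, in: Handbook of
Boolean Algebras, vol.~3, North-Holland, 1989, 877--980.

\bibitem[FGSS]{FGSS} S. Fuchino, S. Geschke, S. Shelah and L. Soukup, \emph{On
the weak Freese--Nation property of complete Boolean algebras}, Ann. Pure Appl.
Logic 110 (2001), 89--105.

\bibitem[FKS]{FKS} S. Fuchino, S. Koppelberg and S. Shelah, \emph{Partial
orderings with the weak Freese--Nation property}, Ann. Pure Appl. Logic 80
(1996), 35--54.

\bibitem[Ge]{Ge} S. Geschke, \emph{On tightly $\kappa$-filtered Boolean
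algebras}, Algebra Universalis 47 (2002), 69--93.

\bibitem[Ke]{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory},
Springer, 1995.

\bibitem[Ko]{Ko} S. Koppelberg, \emph{Applications of $\sigma$-filtered Boolean
algebras}, in: Advances in Algebra and Model Theory, Gordon and Breach, 1997.

\bibitem[Ku]{Ku} K. Kuratowski, \emph{Sur une caract\'erisation des alephs},
Fund. Math. 38 (1951), 14--17.

\bibitem[MS]{MS} D. A. Martin and R. M. Solovay, \emph{Internal Cohen
extensions}, Ann. Math. Logic 2 (1970), 143--178.

\bibitem[Mi]{Mi} A. W. Miller, \emph{Some properties of measure and category},
Trans. Amer. Math. Soc. 266 (1981), 93--114.

\bibitem[RS]{RS} A. Ros{\l}anowski and S. Shelah, \emph{Norms on possibilities
II: more ccc ideals on $2^\omega$}, arXiv:math/9703222.

\bibitem[SW]{SW} J. Schilhan and T. Weinert, \emph{Wetzel families and the
continuum}, arXiv:2310.19473.

\bibitem[Sh1]{Sh1} S. Shelah, \emph{Lifting problem of the measure algebra},
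Israel J. Math. 45 (1983), 90--96.

\bibitem[Sh2]{Sh2} S. Shelah, \emph{The lifting problem with the full ideal},
J. Appl. Anal. 4 (1998), 1--17; arXiv:math/9712284.

\bibitem[To]{To} S. Todor\v cevi\'c, \emph{A note on the proper forcing axiom},
Contemp. Math. 31 (1984), 209--218.

\end{thebibliography}

\end{document}
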